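\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\wc}{\mathsf{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Klein bottle entropy of the XXZ chain and of the six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conformal field theory predicts that the squared overlaps of the ground state of a Luttinger liquid with its two crosscap states converge to $1/\sqrt K$ and $2\sqrt K$, where $K$ is the Luttinger parameter. We prove this for the spin-$\frac12$ XXZ chain in the whole critical range $-1<\Delta\le1$. The first limit is obtained at every density. The second is obtained at half filling, from an exact relation between the two overlaps in finite volume.

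As a consequence, for the six-vertex model with weights $a=b=1$ and $0<c\le2$, the ratio of the partition functions of a long Klein bottle and of a long torus tends to $2\sqrt K$. For square ice, this limit is $\sqrt6$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on the XXZ chain}

Let $L=2m\ge4$. The {\em XXZ chain} with anisotropy $\Delta=\cos\gamma$, $\gamma\in[0,\pi)$, is the operator
\[
H=-\sum_{j\in\Z/L\Z}\big(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y-\Delta\,\sigma_j^z\sigma_{j+1}^z\big)
\]
on the space with orthonormal basis $\{|\alpha\rangle : \alpha\in\{\pm1\}^L\}$. It preserves the span $V_N$ of the configurations with $N$ positive spins. By the Perron--Frobenius theorem, its lowest eigenvalue on $V_N$ is simple, with a positive unit eigenvector $\Psi_N$ called the {\em ground state}.

When $L\to\infty$ and $N/L\to d\in(0,\frac12]$, the chain is expected to be described by a compactified free boson. This theory depends on one number, the {\em Luttinger parameter} $K=K(\gamma,d)$. At half filling,
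\[
K(\gamma,\tfrac12)=\frac{\pi}{2(\pi-\gamma)}\,.
\]
For $d<\frac12$ it is defined as follows, see~\cite{KBI,Koz}. Set
\begin{equation}\label{eq:k}
k_a(\lambda)=\frac{\gamma\sin(a\gamma)}{\pi(\cosh(2\gamma\lambda)-\cos(a\gamma))}\quad(a=1,2),\qquad k=k_2\,.
\end{equation}
Here and below, formulas at $\gamma=0$ are understood as limits. Let $\varrho$ and $\zeta$ solve
\begin{equation}\label{eq:Lieb}
\varrho(\lambda)+\int_{-q}^qk(\lambda-\mu)\varrho(\mu)\,d\mu=k_1(\lambda),\qquad
\zeta(\lambda)+\int_{-q}^qk(\lambda-\mu)\zeta(\mu)\,d\mu=1,
\end{equation}
where $q$ is determined by $\int_{-q}^q\varrho=d$. Then $K(\gamma,d)=\zeta(q)^2$.

Tu~\cite{Tu} observed that the free energy of a critical system on a long Klein bottle should contain a universal constant $\log g$, the {\em Klein bottle entropy}. For the compactified boson, Tang, Xie, Wang and Tu~\cite{TXWT} predicted that $g$ is the compactification radius $2\sqrt K$. A Klein bottle is a cylinder closed by two crosscaps, so $g$ should also be the squared overlap of the ground state with a state which identifies antipodal points. The free boson has two such states, and Tan, Zhang, Zhang, Tang, Wang, Tu and Wu~\cite[Equation~(10)]{Tan} computed the corresponding values $1/\sqrt K$ and $2\sqrt K$. On the lattice, the natural {\em crosscap states} are
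\[
\CC_\pm=\sum_{s\in\{\pm1\}^m}|s_1,\dots,s_m,\pm s_1,\dots,\pm s_m\rangle\,,
\]
and the prediction reads
\begin{equation}\label{eq:pred}
\langle\CC_+,\Psi_N\rangle^2\longrightarrow\frac1{\sqrt K}\,,\qquad
\langle\CC_-,\Psi_m\rangle^2\longrightarrow2\sqrt K\,.
\end{equation}
Note that $\CC_+$ is orthogonal to $V_N$ for $N$ odd, that $\CC_-$ belongs to $V_m$, and that both vectors have norm $2^{m/2}$.

Free-fermion models on the Klein bottle can be solved explicitly~\cite{LW,Tu}. Accordingly, the first limit in~\eqref{eq:pred} is established in~\cite{Tan} for $\Delta=0$ (and for the Haldane--Shastry chain, whose ground state is an explicit product), while for $\Delta\neq0$ it is tested numerically. In finite volume, $\langle\CC_+,\Psi_N\rangle^2$ is a ratio of two determinants built from the Bethe roots. This was conjectured for $\Delta=1$ by Caetano and Komatsu~\cite{CK}, proved in that case by Gombor~\cite{Gom}, and proved for the XXZ chain by He and Jiang~\cite{HJ}. The same ratio occurs in the overlap with the N\'eel state, where Brockmann and St\'ephan~\cite{BS} found the value $K^{-1/2}$ at half filling by a formal asymptotic analysis. We know of no proof of either limit for any $\Delta\ne0$.

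\subsection{Results on the XXZ chain}

Our first theorem gives the first limit in~\eqref{eq:pred}.

\begin{theorem}\label{thm:plus}
Let $-1<\Delta\le1$ and $0<d\le\frac12$. If $L$ and $N\le L/2$ are even, $L\to\infty$ and $N/L\to d$, then
\[
\langle\CC_+,\Psi_N\rangle^2\longrightarrow K(\gamma,d)^{-1/2}\,.
\]
\end{theorem}

The sectors with $N>L/2$ are covered by reversing all spins. No assumption is made on the speed at which $N/L$ converges. In particular, the theorem applies to the excited states with $N-L/2$ fixed that are considered in~\cite{Tan}.

The proof compares the determinants of the even and odd parts of the Gaudin matrix. The main difficulty lies at $d=\frac12$. There, the extreme Bethe roots escape to infinity, and near them the matrix need not approximate an integral operator. We show that this region contributes equally to both determinants in the limit.

For $\CC_-$, we first prove an exact formula. It involves the Bethe roots $\lambda_1,\dots,\lambda_m$ of $\Psi_m$, which are constructed in Section~\ref{sec:roots}.

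\begin{theorem}\label{thm:minus}
Let $-1<\Delta\le1$ and let $L=2m$ be a multiple of $4$. Then
\begin{equation}\label{eq:exact}
\langle\CC_+,\Psi_m\rangle=\langle\CC_-,\Psi_m\rangle\prod_{j=1}^m\big|\cosh\gamma(\lambda_j+\tfrac i2)\big|\,.
\end{equation}
Moreover, as $L\to\infty$,
\[
\langle\CC_-,\Psi_m\rangle^2\longrightarrow2K(\gamma,\tfrac12)^{1/2}=\sqrt{\frac{2\pi}{\pi-\gamma}}\,.
\]
\end{theorem}

The chain is often written with the opposite sign in front of $\sigma^x\sigma^x+\sigma^y\sigma^y$. The two versions are conjugate by $\prod_{j\text{ odd}}\sigma^z_j$, which changes the overlaps in both theorems at most by a sign.

\subsection{Background on the six-vertex model}

Consider the square grid on the cylinder $\{1,\dots,M\}\times\Z/L\Z$. For $1\le j\le m$, add a horizontal edge from $(1,j)$ to $(1,j+m)$, and another one from $(M,j)$ to $(M,j+m)$. The result is a $4$-regular graph $\mathbb K_{M,L}$ in the Klein bottle. It is the $2M\times m$ grid with one pair of sides glued periodically and the other pair glued with a reflection. Let $\mathbb T_{M,L}$ be the $M\times L$ toric grid, which has the same number of vertices.

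For either graph, the {\em six-vertex partition function} $Z$ is the sum, over all orientations with two incoming edges at each vertex, of $c^{\#}$. Here $\#$ is the number of vertices whose two horizontal edges are both incoming or both outgoing. The critical range is
\[
c=2\cos(\gamma/2)\in(0,2]\,.
\]
The free energy of this model is known~\cite{Lieb,DKKMT}, and its height function has recently been shown to converge to the Gaussian free field for $\sqrt3\le c\le2$~\cite{DKLM}. The Klein bottle entropy is a term of constant order in $\log Z$, which these results do not address.

\subsection{Result on the six-vertex model}

\begin{theorem}\label{thm:6v}
For every $c=2\cos(\gamma/2)\in(0,2]$, we have
\[
\lim_{\substack{L\to\infty\\ 4\mid L}}\ \lim_{M\to\infty}\frac{Z(\mathbb K_{M,L})}{Z(\mathbb T_{M,L})}=\sqrt{\frac{2\pi}{\pi-\gamma}}\,.
\]
\end{theorem}

This is the value $g=2\sqrt K$ of~\cite{TXWT}. For $c=1$, it says that in this limit the Klein bottle grid has $\sqrt6$ times as many Eulerian orientations as the toric one.

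\subsection{Further directions}

In~\cite{TXWT}, the entropy is measured through the thermal partition function of the quantum chain. That formulation leads to an inhomogeneous six-vertex model and a Trotter limit, and we do not treat it. We also leave open the case $L\equiv2\pmod4$ of Theorems~\ref{thm:minus} and~\ref{thm:6v}, and the rates of convergence.

\subsection*{Organisation of the article}

Section~\ref{sec:roots} contains the facts that we quote about the Bethe ansatz, and the estimates that we need on the Bethe roots. Theorem~\ref{thm:plus} is proved in Section~\ref{sec:det}, Theorem~\ref{thm:minus} in Section~\ref{sec:Q}, and Theorem~\ref{thm:6v} in Section~\ref{sec:6v}.

\section{The Bethe roots of the ground state}\label{sec:roots}

In this section, we construct the Bethe roots of $\Psi_N$ and bound their spacing uniformly in $N$ and $L$. Their existence and condensation are studied in~\cite{YY,Koz,DKKMT}. We use the continuation in $\gamma$ of Yang and Yang~\cite{YY} and, as in~\cite{DKKMT}, we propagate an interlacing condition along the way. We give the whole argument, since we need estimates that hold up to the last root.

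\subsection{The general setup}\label{sub:setup}

Throughout the article, $N$ is even and $2\le N\le L/2$, except in Section~\ref{sec:6v}. The letters $C$ and $\delta$ denote positive constants which depend only on $\gamma$ and may change from line to line.

The kernels~\eqref{eq:k} have primitives and Fourier transforms
\[
\theta_a(\lambda)=\frac1\pi\arctan\Big(\tanh(\gamma\lambda)\cot\frac{a\gamma}2\Big),\qquad
\widehat{k_a}(\omega)=\frac{\sinh((\pi/\gamma-a)\omega/2)}{\sinh(\pi\omega/2\gamma)}\,.
\]
Thus $\int k_a=2\theta_a(\infty)=1-a\gamma/\pi$, and $\theta_a$ depends continuously on $\gamma\in[0,\pi)$ in the supremum norm. We always have $k_1>0$. If $\gamma\le\pi/2$, then $\widehat k\ge0$. If $\gamma>\pi/2$, then $k<0$ and $\int|k|<1$.

Given real numbers $\lambda_1<\dots<\lambda_N$ with $\lambda_{N+1-j}=-\lambda_j$, define the odd functions
\[
n(\lambda)=\frac12\sum_j\sgn(\lambda-\lambda_j),\qquad
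\xi(\lambda)=L\theta_1(\lambda)-\sum_j\theta_2(\lambda-\lambda_j)=(L\theta_1-k*n)(\lambda)\,.
\]
We call $(\lambda_j)$ a {\em solution} if it satisfies the Bethe equations
\begin{equation}\label{eq:Bethe}
\xi(\lambda_j)=I_j:=j-\tfrac{N+1}2\qquad(1\le j\le N).
\end{equation}
The Jacobian of this system is the {\em Gaudin matrix}
\[
G_{jl}=\mathbf 1_{j=l}\,\xi'_j+k(\lambda_j-\lambda_l),\qquad\text{where }\xi'_j=\xi'(\lambda_j).
\]
It commutes with the involution $j\mapsto N+1-j$. Its even and odd blocks, indexed by the positive roots, are
\[
G^\pm_{jl}=\mathbf 1_{j=l}\,\xi'_j+k(\lambda_j-\lambda_l)\pm k(\lambda_j+\lambda_l)\,.
\]
With $f(\lambda)=\sinh\gamma(\lambda-i)/\sinh\gamma\lambda$, the {\em Bethe vector} $\psi\in V_N$ has coordinates
\[
\psi(x_1,\dots,x_N)=\sum_{\sigma\in S_N}\prod_{j<l}f(\lambda_{\sigma(j)}-\lambda_{\sigma(l)})\prod_je^{2\pi ix_j\theta_1(\lambda_{\sigma(j)})},
\]
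where $x_1<\dots<x_N$ are the positions of the positive spins.

Finally, for $\gamma>0$ set $\wa=\sin(\frac\gamma2-v)$, $\wb=\sin(\frac\gamma2+v)$ and $\wc=\sin\gamma$. The six-vertex {\em transfer matrix} is $T(v)_{\alpha\beta}=\tr\big(W_{\alpha_1\beta_1}\cdots W_{\alpha_L\beta_L}\big)$, where
\[
W_{++}=\begin{pmatrix}\wa&0\\0&\wb\end{pmatrix},\quad
W_{--}=\begin{pmatrix}\wb&0\\0&\wa\end{pmatrix},\quad
W_{+-}=\begin{pmatrix}0&\wc\\0&0\end{pmatrix},\quad
W_{-+}=\begin{pmatrix}0&0\\\wc&0\end{pmatrix}.
\]
Exchanging the two basis vectors shows that the transpose of $T(v)$ is $T(-v)$.

We use the following known algebraic facts. The first is the Bethe ansatz~\cite{YY,Lieb}, see also~\cite[Chapters~8 and~9]{BaxBook}. The second is the Gaudin--Korepin formula~\cite{Kor}, in the normalization of~\cite[Equation~(2.27)]{HJ}. The third is~\cite[Equation~(2.64)]{HJ}.

\begin{theorem}\label{thm:known}
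Every solution has the following properties.
\begin{enumerate}[(i)]
\item The vector $H\psi$ is a multiple of $\psi$. If $\gamma>0$, then $T(v)\psi=\Lambda(v)\psi$, where
\begin{equation}\label{eq:TQ}
\Lambda(v)P(v)=\wa^LP(v+\gamma)+\wb^LP(v-\gamma),\qquad P(v)=\prod_j\sin(v-i\gamma\lambda_j).
\end{equation}
\item We have $\|\psi\|^2=\det G\cdot\prod_{j\ne l}f(\lambda_j-\lambda_l)\big/\prod_jk_1(\lambda_j)$.
\item If $\psi\neq0$, then $|\langle\CC_+,\psi\rangle|^2/\|\psi\|^2=\det G^+/\det G^-$.
\end{enumerate}
\end{theorem}

We record one consequence of~\eqref{eq:Bethe}. Put $\tau_a=\theta_a(\infty)-\theta_a$ and add up the equations of the $r$ largest roots. The terms involving two of these roots cancel, and we get
\begin{equation}\label{eq:sum}
L\sum_{j>N-r}\tau_1(\lambda_j)-\sum_{l\le N-r<j}\tau_2(\lambda_j-\lambda_l)=\frac{\pi-\gamma}{2\pi}\,r\,(L-2N+2r)\ \ge\ \frac{\pi-\gamma}\pi\,r^2 .
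\end{equation}

\subsection{A priori bounds}

Let $[x]$ denote the truncation of $x$ to $[-N/2,N/2]$, and set $t=\xi-n$.

\begin{definition}
A solution is {\em admissible} if $t\ge-\frac12$ on $[\lambda_1,\infty)$.
\end{definition}

Since $t$ is odd, we then have $t\le\frac12$ on $(-\infty,\lambda_N]$, and therefore
\begin{equation}\label{eq:adm}
\big|[\xi]-n\big|\le\tfrac12\quad\text{on }\R.
\end{equation}

Let $\rho(\lambda)=1/(2\cosh\pi\lambda)$ and $y_0(\lambda)=\int_0^\lambda\rho$. Then $y_0(\infty)=\frac14$ and $\rho=\frac12\cos(2\pi y_0)$. Taking Fourier transforms gives $\rho+k*\rho=k_1$, hence $y_0+k*y_0=\theta_1$.

For $\gamma\le\pi/2$, define $R$ by $\widehat R=\widehat k/(1+\widehat k)$. Then $R=\rho*\tilde k$, where $\tilde k$ is the kernel $k_1$ with $\gamma$ replaced by $\pi\gamma/(\pi-\gamma)$, and $\tilde k=0$ for $\gamma=\pi/2$. Both factors are even, non-negative and non-increasing on $[0,\infty)$, so the same is true of $R$. As $\int\tilde k\le1$ and $|\rho'|\le\pi\rho$, we also have
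\begin{equation}\label{eq:R}
\textstyle\int R\le\frac12,\qquad R(0)\le\frac12,\qquad|R'|\le\pi R,\qquad\int|R''|\le C.
\end{equation}

\begin{lemma}\label{lem:apriori}
Every admissible solution satisfies:
\begin{enumerate}[(i)]
\item $\xi'>0$ on $[\lambda_1,\lambda_N]$, and $\xi>I_N$ on $(\lambda_N,\infty]$;
\item $\xi'_j\ge\delta$ for all $j$, and $|\xi''|\le C\xi'$ on $[\lambda_1,\lambda_N]$;
\item $G$ is positive definite.
\end{enumerate}
If $\gamma>\pi/2$, then $\xi'>0$ and $|\xi''|\le C\xi'$ hold on all of $\R$.
\end{lemma}

\begin{proof}
In all cases, $\xi(\infty)=\frac N2+\frac{\pi-\gamma}{2\pi}(L-2N)>I_N$.

Suppose first that $\gamma>\pi/2$. Then $\xi'(\lambda)=Lk_1(\lambda)+\sum_j|k(\lambda-\lambda_j)|$ is a sum of positive functions with bounded logarithmic derivatives, and $\xi'_j\ge|k(0)|$. The symmetric matrix $G$ has negative off-diagonal entries and positive row sums $Lk_1(\lambda_j)$. All the claims follow.

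Suppose now that $\gamma\le\pi/2$. The equality $\xi+k*\xi=L\theta_1+k*t$ gives
\begin{equation}\label{eq:xi}
\xi=Ly_0+R*t.
\end{equation}
We begin by showing that $\xi$ cannot decrease much. Let $b=\sup_{\mu<\mu'}(t(\mu)-t(\mu'))$, a finite non-negative number. For $\lambda<\lambda'$, the function $\mu\mapsto R(\lambda-\mu)-R(\lambda'-\mu)$ is odd about $(\lambda+\lambda')/2$. To the left of this point it is non-negative, with integral at most $\frac12$. Since $y_0$ is strictly increasing, \eqref{eq:xi} yields $\xi(\lambda)-\xi(\lambda')<b/2$. On the other hand, $t=(\xi-[\xi])+([\xi]-n)$, where $x\mapsto x-[x]$ is non-decreasing and $1$-Lipschitz. By~\eqref{eq:adm}, this implies $b\le b/2+1$. Hence
\begin{equation}\label{eq:drop}
b\le2,\qquad\text{and}\qquad\xi(\lambda)-\xi(\lambda')<1\quad\text{for all }\lambda<\lambda'.
\end{equation}

Next, for $\lambda\ge0$ we have
\[
(R*t)(\lambda)=\int_0^\infty\big(R(\lambda-\mu)-R(\lambda+\mu)\big)t(\mu)\,d\mu\ge-\tfrac14 .
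\]
Define $\lambda_*$ by $Ly_0(\lambda_*)=(L-1)/4$. Then $\xi>\frac L4-\frac12\ge I_N$ on $(\lambda_*,\infty)$, and in particular $\lambda_N\le\lambda_*$. On $[-\lambda_*,\lambda_*]$, we have $L\rho\ge\frac L2\sin\frac\pi{2L}\ge2\sin\frac\pi8>\frac34$.

Consider a point $\lambda\in[\lambda_1,\lambda_*]$ such that $\xi\le I_N+1$ on $(-\infty,\lambda]$. Then $t\le\frac12$ to the left of $\lambda$ and $t\ge-\frac12$ to its right. Therefore
\[
\xi'(\lambda)=L\rho(\lambda)+\int_0^\infty|R'(u)|\big(t(\lambda+u)-t(\lambda-u)\big)\,du\ge\tfrac34-R(0)\ge\tfrac14 .
\]
This applies to all $\lambda\in[\lambda_1,\lambda_N]$. It also shows that, to the right of $\lambda_N$, the function $\xi$ increases until either $\xi$ reaches $I_N+1$ or $\lambda$ reaches $\lambda_*$. It stays above $I_N$ afterwards, by~\eqref{eq:drop} in the first case and by the choice of $\lambda_*$ in the second. This proves~(i) and the first half of~(ii). Since $\widehat k\ge0$, it proves~(iii) as well.

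Finally, let $t^*(\mu)=\sup_{\mu'\le\mu}t(\mu')$. This function is bounded and non-decreasing, and $|t-t^*|\le2$ by~\eqref{eq:drop}. The function $F=L\rho+R*dt^*$ satisfies $|F'|\le\pi F$. By~\eqref{eq:R} and~\eqref{eq:xi}, both $|\xi'-F|$ and $|\xi''-F'|$ are at most $C$. Thus $|\xi''|\le\pi\xi'+C$, and the second half of~(ii) follows from $\xi'\ge\frac14$.
\end{proof}

\subsection{Identifying the ground state}

\begin{proposition}\label{prop:ground}
For every $\gamma\in[0,\pi)$, there is an admissible solution whose Bethe vector is a non-zero multiple of $\Psi_N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:apriori}(iii) and Theorem~\ref{thm:known}, the Bethe vector of an admissible solution is a non-zero eigenvector of $H$. Let $S\subset[0,\pi)$ be the set of parameters for which the proposition holds.

For $\gamma=\pi/2$ we have $k=0$, and the equations $L\theta_1(\lambda_j)=I_j$ define an admissible solution. As $f$ is then odd, $\psi$ is proportional to $\det(e^{2\pi iI_jx_l/L})$, hence to the positive vector $\prod_{j<l}\sin(\pi(x_l-x_j)/L)$. So $\pi/2\in S$.

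The set $S$ is open. Indeed, $G$ is invertible, so the system~\eqref{eq:Bethe} has a locally unique continuation to nearby parameters, which is symmetric by uniqueness. The conditions in Lemma~\ref{lem:apriori}(i) persist under small perturbations, and they imply admissibility. The Bethe vector remains a ground state because the lowest eigenvalue is simple.

The set $S$ is closed. Take parameters in $S$ converging in $[0,\pi)$, and pass to a subsequence along which each root converges in $[-\infty,\infty]$. If exactly $r\ge1$ roots tended to $+\infty$, the left-hand side of~\eqref{eq:sum} would tend to $0$, which is impossible. So the limits are finite. They satisfy~\eqref{eq:Bethe}, and are distinct because the $I_j$ are. The limiting solution is admissible, and its Bethe vector is a ground state by continuity.
\end{proof}

From now on, $(\lambda_j)$ is such a solution.

\subsection{The limiting distribution}

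The relevant measure for the Gaudin matrix is
\[
\nu=\sum_j\frac1{\xi_j'}\,\delta_{\lambda_j}\,.
\]
Let $q$ be as in~\eqref{eq:Lieb} if $d<\frac12$, and set $q=\infty$ if $d=\frac12$.

\begin{lemma}\label{lem:nu}
Every interval $J$ of length $1$ satisfies $\nu(J)\le C$. If $L\to\infty$ and $N/L\to d\in(0,\frac12]$, then $\nu$ converges vaguely to the Lebesgue measure on $(-q,q)$.
\end{lemma}

\begin{proof}
The interval $J\cap[\lambda_1,\lambda_N]$ contains at most $1+\max\xi'$ roots, the maximum being taken over this interval. By Lemma~\ref{lem:apriori}(ii), $\xi'$ varies there by a bounded factor and is at least $\delta$ at the roots. This gives the first claim.

Write $[\,\cdot\,]_d$ for the truncation to $[-d/2,d/2]$, and consider the equation
\begin{equation}\label{eq:y}
y=\theta_1-k*[y]_d
\end{equation}
for a bounded function $y$. If $\gamma>\pi/2$, its right-hand side is a contraction for the supremum norm. If $\gamma\le\pi/2$, it is equivalent to $y=y_0+R*(y-[y]_d)$, whose right-hand side is a contraction. Both contractions preserve odd non-decreasing functions. So there is a unique solution, which is odd and satisfies $y'\ge k_1>0$ in the first case and $y'\ge\rho>0$ in the second.

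For $d=\frac12$, this solution is $y_0$. For $d<\frac12$, it must exceed $d/2$ somewhere, since otherwise~\eqref{eq:y} would force $y=y_0$. Differentiating~\eqref{eq:y} then shows that $y'=\varrho$ and $y(q)=d/2$. In both cases, the derivative of $[y]_d$ is $y'\mathbf 1_{(-q,q)}$.

By~\eqref{eq:adm}, the function $\xi/L$ satisfies~\eqref{eq:y} up to an error which tends to $0$ uniformly. The contraction property gives $\xi/L\to y$ uniformly. It follows that $n/L\to[y]_d$, and then that $\xi'/L=k_1-k'*n/L\to y'$, both uniformly. Hence
\begin{equation}\label{eq:emp}
\frac1L\sum_j\delta_{\lambda_j}\longrightarrow y'\,\mathbf 1_{(-q,q)}\,d\lambda
\end{equation}
weakly. Dividing by $\xi'/L$ on compact sets proves the second claim.
\end{proof}

\section{The ratio of Gaudin determinants}\label{sec:det}

The purpose of this section is to prove Theorem~\ref{thm:plus}. Let $A$ be the operator with kernel $k(\lambda-\mu)$ on $L^2(\nu)$. Its restrictions $A_\pm$ to even and odd functions are the operators with kernels $k(\lambda-\mu)\pm k(\lambda+\mu)$ on $L^2((0,\infty),\nu)$. By Theorem~\ref{thm:known}(iii) and Proposition~\ref{prop:ground},
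\begin{equation}\label{eq:ratio}
\langle\CC_+,\Psi_N\rangle^2=\frac{\det(1+A_+)}{\det(1+A_-)}\,.
\end{equation}
We show in Section~\ref{sub:gap} that $1+A$ is uniformly invertible, and in Section~\ref{sub:hankel} that $A_+-A_-$ is bounded in trace norm. These two facts allow us to take the limit in Section~\ref{sub:proof}.

\subsection{Uniform invertibility}\label{sub:gap}

\begin{lemma}\label{lem:gap}
For $N$ large enough in terms of $\gamma$, the spectrum of $1+A$ lies in $[\delta,C]$.
\end{lemma}

\begin{proof}
The operator $A$ is self-adjoint, and $\|A\|\le C$ by Schur's test and Lemma~\ref{lem:nu}. If $\gamma\le\pi/2$, then $A\ge0$ and we are done.

Let $\gamma>\pi/2$ and write $\kappa_{jl}=|k(\lambda_j-\lambda_l)|$. The operator $-A$ is similar to the positive matrix $(\kappa_{jl}/\xi'_j)$. It is therefore enough to find a positive vector $u$ such that
\begin{equation}\label{eq:super}
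\sum_l\kappa_{jl}u_l\le(1-\delta)\,\xi'_ju_j\qquad\text{for all }j.
\end{equation}

We first claim that there are constants $B>0$ and $\vartheta<1$ such that
\begin{equation}\label{eq:dense}
\sum_l\kappa_{jl}/\xi'_l\le\vartheta\qquad\text{whenever }\xi_j'\ge B.
\end{equation}
By Lemma~\ref{lem:nu}, the roots at distance more than $D$ from $\lambda_j$ contribute arbitrarily little if $D$ is a large constant. Fix such a $D$. Since $|\xi''|\le C\xi'$ on $\R$, we have $\xi'\ge Be^{-C(D+1)}$ within distance $D+1$ of $\lambda_j$. For the remaining roots, the intervals $\{\lambda:|\xi(\lambda)-I_l|<\frac12\}$ are disjoint. As $B\to\infty$, their lengths are $(1+o(1))/\xi'_l=o(1)$, uniformly. So these roots contribute at most $\int|k|+o(1)$. As $\int|k|<1$, the claim follows.

We next show that the roots with $\xi'_j<B$ are few and stay close to the others. Let $x\ge0$, let $r$ be the number of roots in $[x,\infty)$, and set
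\[
U=\sum_{\lambda_j\ge x}e^{-2\gamma(\lambda_j-x)},\qquad V=Le^{-2\gamma x}+\sum_{\lambda_l<x}e^{-2\gamma(x-\lambda_l)}.
\]
For $s\ge0$ and $a=1,2$, we have $|\tau_a(s)|\le Ce^{-2\gamma s}$ and $|k_a(s)|\ge\delta e^{-2\gamma s}$. The first bound and~\eqref{eq:sum} give $r^2\le CUV$. The second one gives $U+V\le C\xi'(x)$. Hence
\[
\xi'(x)\ge\delta_0\,r
\]
for some constant $\delta_0>0$. Thus consecutive positive roots are at distance at most $1/\delta_0$, and $\xi'\ge\delta_0r$ at the $r$-th largest root for $r\le N/2$. Assume that $N/2\ge\lceil2B/\delta_0\rceil$. It follows, using symmetry for the negative roots, that every root with $\xi'_j<B$ lies within a bounded distance of a root $\lambda_{l_0}$ with $\xi'_{l_0}\ge2B$. In particular, $\kappa_{jl_0}\ge\delta_1$ for some constant $\delta_1>0$.

Now take $u_j=1/\max(\xi'_j,B)$. If $\xi'_j\ge B$, then~\eqref{eq:super} follows from~\eqref{eq:dense}. If $\xi_j'<B$, we use $\sum_l\kappa_{jl}\le\xi'_j$ to get
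\[
\sum_l\kappa_{jl}u_l\le\frac{\xi'_j}B-\frac{\kappa_{jl_0}}{2B}\le\Big(1-\frac{\delta_1}{2B}\Big)\xi'_ju_j\,.\qedhere
\]
\end{proof}

\subsection{The difference of the two blocks}\label{sub:hankel}

\begin{lemma}\label{lem:hankel}
The trace norm of $A_+-A_-$ is at most $C$.
\end{lemma}

\begin{proof}
This operator has kernel $2k(\lambda+\mu)$ with $\lambda,\mu>0$. For every $\gamma$, including $\gamma=0$, we have $|k(x)|\le C(1+|x|)^{-2}$ and $|k'(x)|\le C(1+|x|)^{-3}$. A smooth dyadic partition of unity gives $k=\sum_{p\ge0}\phi_p$, with $\phi_p$ supported in $[-2^{p+1},2^{p+1}]$ and
\[
\|\widehat{\phi_p}\|_{L^1}\le C\big(\|\phi_p\|_{L^2}\|\phi_p'\|_{L^2}\big)^{1/2}\le C4^{-p}.
\]
The kernel $\phi_p(\lambda+\mu)$ vanishes unless $\lambda$ and $\mu$ lie in $J_p=(0,2^{p+1}]$. By Fourier inversion, it is an integral of the rank-one kernels $e^{i\omega\lambda}e^{i\omega\mu}$ on $J_p\times J_p$, each of trace norm $\nu(J_p)\le C2^p$. Its trace norm is thus at most $C2^{-p}$, and we sum over $p$.
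\end{proof}

\subsection{Proof of Theorem~\ref{thm:plus}}\label{sub:proof}

For $p\ge1$, set
\[
\mathfrak m_p=\tr(A_+^p-A_-^p)=\int_{\R^p}k(x_1-x_2)\cdots k(x_{p-1}-x_p)\,k(x_p+x_1)\,d\nu(x_1)\cdots d\nu(x_p).
\]
The linear map $x\mapsto u=(x_1-x_2,\dots,x_{p-1}-x_p,x_p+x_1)$ has determinant $\pm2$. The integrand is bounded by $C^p\prod_i(1+u_i^2)^{-1}$, which is an integrable function of $x$ and varies by a bounded factor on unit cubes. By Lemma~\ref{lem:nu}, the tails of the integral are uniformly small, and $\mathfrak m_p$ converges to the same integral with $\nu$ replaced by the Lebesgue measure on $(-q,q)$.

Fix a constant $C_0$ larger than $1+\int|k|$ and than the upper bound in Lemma~\ref{lem:gap}. Set $X_\pm=1-(1+A_\pm)/C_0$, so that $0\le X_\pm\le1-\delta$. As $A_+$ and $A_-$ act on the same space,
\begin{equation}\label{eq:series}
\log\frac{\det(1+A_+)}{\det(1+A_-)}=-\sum_{p\ge1}\frac1p\tr(X_+^p-X_-^p).
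\end{equation}
By telescoping and Lemma~\ref{lem:hankel}, the $p$-th term is at most $C(1-\delta)^{p-1}$ in absolute value. It is also a fixed linear combination of $\mathfrak m_1,\dots,\mathfrak m_p$. We may therefore pass to the limit term by term.

Suppose first that $d=\frac12$, so that $q=\infty$. The change of variables above gives $\mathfrak m_p\to\frac12(\int k)^p$. Hence $\tr(F(A_+)-F(A_-))\to\frac12\big(F(\int k)-F(0)\big)$ for every polynomial $F$, and~\eqref{eq:series} converges to
\[
\frac12\log\Big(1+\int k\Big)=\frac12\log\frac{2(\pi-\gamma)}\pi=-\frac12\log K(\gamma,\tfrac12).
\]

Suppose now that $d<\frac12$. Let $B_\pm$ be the operators with kernels $k(\lambda-\mu)\pm k(\lambda+\mu)$ on $L^2(0,q)$. They are self-adjoint and of trace class, and $1+B_\pm\ge\inf(1+\widehat k)>0$ whatever the value of $q$. The limit of~\eqref{eq:series} is the same series for $B_\pm$, whose sum is
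\[
D(q)=\log\det(1+B_+)-\log\det(1+B_-).
\]
It remains to check that $D(q)=-\log\zeta(q)$. We do so by the classical method of varying the endpoint. Write the inverse of the operator $1+k$ on $L^2(-q,q)$ as $1-\mathsf r$, with kernel $\mathsf r(\lambda,\mu)$. The logarithmic derivative of a Fredholm determinant with respect to an endpoint is the diagonal value of the resolvent kernel there. For $B_\pm$ this value is $\mathsf r(q,q)\pm\mathsf r(q,-q)$, so $D'(q)=2\mathsf r(q,-q)$.

Differentiating the equation for the even function $\zeta$ in~\eqref{eq:Lieb}, with an integration by parts for the derivative in $\lambda$, gives
\[
\partial_q\zeta(\lambda)=-\big(\mathsf r(\lambda,q)+\mathsf r(\lambda,-q)\big)\zeta(q),\qquad
\partial_\lambda\zeta(\lambda)=\big(\mathsf r(\lambda,q)-\mathsf r(\lambda,-q)\big)\zeta(q).
\]
The total derivative of $\zeta(q)$ is therefore $-2\mathsf r(q,-q)\zeta(q)$, and $e^{D(q)}\zeta(q)$ does not depend on $q$. It equals $1$ at $q=0$. In view of~\eqref{eq:ratio}, this proves the theorem.\qed

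\section{Relating the two crosscaps}\label{sec:Q}

This section is devoted to Theorem~\ref{thm:minus}. In Section~\ref{sub:Q} we recall an explicit matrix introduced by Baxter~\cite{Bax}. In Section~\ref{sub:exact} we show that, at one value of its parameter, it maps $\CC_-$ to a multiple of the component of $\CC_+$ in $V_m$. The resulting product is evaluated in Section~\ref{sub:prod}.

We assume that $N=m=L/2$ is even, and call $\alpha\in\{\pm1\}^L$ {\em balanced} if $\sum_j\alpha_j=0$. Until the end of Section~\ref{sub:prod}, we also assume that $\gamma>0$.

\subsection{Baxter's matrix}\label{sub:Q}

For balanced $\alpha$ and $\sigma$, set $\varepsilon(\alpha)=\prod_{j:\alpha_j=1}(-1)^j$ and
\[
Q(v)_{\alpha\sigma}=\varepsilon(\alpha)\varepsilon(\sigma)\exp\Big(\frac{i\gamma}4\sum_{j,l}\sgn(j-l)\,\alpha_j\sigma_l-\frac{iv}2\sum_j\alpha_j\sigma_j\Big).
\]
The next lemma is due to Baxter in substance. We include a proof, because the signs and the normalization matter here.

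\begin{lemma}\label{lem:Q}
We have $\Psi_m^{\mathsf T}Q(v)=(-2i)^NP(v)\,\Psi_m^{\mathsf T}$, with $P$ as in~\eqref{eq:TQ}.
\end{lemma}

\begin{proof}
Fix a balanced $\sigma$, and put
\[
r_j=(-1)^j\exp\Big(i\gamma\sum_{l<j}\sigma_l\Big),\qquad g_j(v)=r_j\,e^{i\sigma_j(\gamma/2-v)}.
\]
Note that $r_{L+1}=r_1$. Since $\sum_l\sgn(j-l)\sigma_l=2\sum_{l<j}\sigma_l+\sigma_j$, the column $\sigma$ of $Q(v)$ is the vector $\alpha\mapsto\prod_{j:\alpha_j=1}g_j(v)$, up to a factor independent of $v$. The image of this vector under $T(v)$ has coordinates $\tr\prod_jM_j(\alpha_j)$, where
\[
M_j(1)=\begin{pmatrix}\wa\,g_j(v)&\wc\\0&\wb\,g_j(v)\end{pmatrix},\qquad
M_j(-1)=\begin{pmatrix}\wb&0\\\wc\,g_j(v)&\wa\end{pmatrix}.
\]
Let $p_j=(1,r_j)^{\mathsf T}$. The identities $\wb+\wa e^{\pm i\gamma}=\wc e^{\pm i(\gamma/2-v)}$ and $\wa+\wb e^{\pm i\gamma}=\wc e^{\pm i(\gamma/2+v)}$ give
\[
M_j(1)p_{j+1}=-\wb\,g_j(v-\gamma)\,p_j,\qquad M_j(-1)p_{j+1}=\wb\,p_j.
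\]
So these matrices are triangular in the bases $(p_j,(0,1)^{\mathsf T})$. Computing determinants shows that their other diagonal entries are $-\wa\,g_j(v+\gamma)$ and $\wa$, respectively. As $N$ is even, the signs cancel, and
\[
T(v)Q(v)=\wa^LQ(v+\gamma)+\wb^LQ(v-\gamma).
\]

The function $P$ is even, hence so is $\Lambda$, and thus $\Psi_m^{\mathsf T}T(v)=\Lambda(v)\Psi_m^{\mathsf T}$. Consequently, the coordinate $F(v)=(\Psi_m^{\mathsf T}Q(v))_\sigma$ satisfies the same equation~\eqref{eq:TQ} as $P$. Both are trigonometric polynomials of degree at most $N$. Eliminating $\Lambda$ shows that
\[
\frac{F(v+\frac\gamma2)P(v-\frac\gamma2)-F(v-\frac\gamma2)P(v+\frac\gamma2)}{\sin^Lv}
\]
is $\gamma$-periodic. Its poles lie in $\pi\Z$, so it has none. The numerator has degree less than $2N=L$, so the function tends to $0$ as $|\mathrm{Im}\,v|\to\infty$ and therefore vanishes. This means that $F/P$ is $\gamma$-periodic. Its poles lie in $i\R+\pi\Z$, so again it has none, and being bounded it is constant. The coefficient of $e^{-iNv}$ is $\Psi_m(\sigma)$ in $F$ and $(-2i)^{-N}$ in $P$, which determines the constant.
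\end{proof}

\subsection{The exact relation}\label{sub:exact}

\begin{proposition}\label{prop:QC}
For $v_0=(\pi+\gamma)/2$, the vector $Q(v_0)\CC_-$ is $\pm2^m$ times the orthogonal projection of $\CC_+$ onto $V_m$.
\end{proposition}

\begin{proof}
Fix a balanced $\alpha$, and set $h_l=\alpha_l+\dots+\alpha_{l+m-1}$ for $1\le l\le m+1$. Then
\[
\sum_j\big(\sgn(j-l)-\sgn(j-l-m)\big)\alpha_j=h_l+h_{l+1},\qquad\alpha_l-\alpha_{l+m}=h_l-h_{l+1}.
\]
Since $m$ is even, $\varepsilon(\sigma)$ is the same for all $\sigma=(s,-s)$. The sum over $s$ therefore factorizes:
\[
(Q(v)\CC_-)(\alpha)=\pm\varepsilon(\alpha)\prod_{l=1}^m2\cos\Big(\frac\gamma4(h_l+h_{l+1})-\frac v2(h_l-h_{l+1})\Big),
\]
with a sign independent of $\alpha$.

The sequence $(h_l)$ takes even values, has steps in $\{0,\pm2\}$, and satisfies $h_{m+1}=-h_1$. Unless it is identically zero, there is thus an index $l$ with $h_l=\pm2$ and $h_{l+1}=0$. The corresponding factor is $2\cos(\gamma/2-v)$, which vanishes at $v_0$. Finally, $(h_l)$ is identically zero exactly when $\alpha$ is of the form $(s,s)$. In that case $\varepsilon(\alpha)=1$ and the product is $2^m$.
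\end{proof}

Apply $\Psi_m^{\mathsf T}$ to this identity and use Lemma~\ref{lem:Q}. Both overlaps are positive, and $|P(v_0)|=\prod_j|\cosh\gamma(\lambda_j+\frac i2)|$. This proves~\eqref{eq:exact} for $\gamma>0$.

\begin{example}
Let $L=4$ and $E=\Delta+\sqrt{\Delta^2+8}$. The ground state is proportional to the vector equal to $E$ on the two alternating configurations and to $2$ on the four others. Hence
\[
\langle\CC_+,\Psi_2\rangle^2=\frac{2E^2}{E^2+8},\qquad\langle\CC_-,\Psi_2\rangle^2=\frac{32}{E^2+8}\,.
\]
The Bethe roots $\pm\lambda$ satisfy $\cosh(2\gamma\lambda)=4/E$, so the product in~\eqref{eq:exact} is $\frac12(4/E+\Delta)=E/4$, as required. For $\Delta=-\frac12$, the two squared overlaps are approximately $0.826$ and $2.348$. Their limits are $\sqrt{2/3}\approx0.816$ and $\sqrt6\approx2.449$.
\end{example}

\subsection{Asymptotics of the product}\label{sub:prod}

The logarithm of the product in~\eqref{eq:exact} is a sum of $m$ terms, of which the largest come from the extreme roots. To find its limit without locating these roots, we view the product as a value of a rational function of $e^{2\gamma u}$.

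\begin{lemma}\label{lem:prod}
As $L\to\infty$, we have $\prod_j|\cosh\gamma(\lambda_j+\frac i2)|^{-2}\to\pi/(\pi-\gamma)$.
\end{lemma}

\begin{proof}
The quantity to be computed is $\Phi(i\pi/2\gamma)$, where
\[
\Phi(u)=\frac{\sinh^L(\gamma u)}{\prod_j\sinh\gamma(u-\lambda_j+\frac i2)\,\sinh\gamma(u-\lambda_j-\frac i2)}\,.
\]
This function has period $i\pi/\gamma$ and is non-negative on $\R$. It tends to $1$ as $\mathrm{Re}\,u\to\pm\infty$, because $L=2N$ and $\sum_j\lambda_j=0$. Modulo the period, its poles are the points $\lambda_j\pm\frac i2$, and they are simple.

For real $x$ and $a=1,2$, the number $\sinh\gamma(x+\frac{ia}2)$ is a positive multiple of $ie^{-\pi i\theta_a(x)}$. By~\eqref{eq:Bethe}, the residue of $\Phi$ at $\lambda_j+\frac i2$ is therefore a positive multiple of
\[
i^{L-N}e^{-\pi i\xi(\lambda_j)}(-1)^{N-j}=i.
\]
The residue at $\lambda_j-\frac i2$ is its complex conjugate. The function $k_1$ has the same period, decays at both ends, and has residues $\mp i/2\pi$ at $\pm\frac i2$. By Liouville's theorem, there is a {\em positive} measure $w$, supported on the roots, such that
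\begin{equation}\label{eq:Phi}
\Phi(u)=1-\int k_1(u-\lambda)\,dw(\lambda).
\end{equation}
Since $\Phi\ge0$ on $\R$, every interval of length $1$ has $w$-measure at most $C$.

We claim that $\Phi(x)\to0$ for each real $x$. This is clear for $x=0$, so let $x\ne0$. The function $\log|\sinh(\gamma u)/\tanh(\pi u/2)|$ is harmonic, with linear growth, on the strip $|\mathrm{Im}\,u|\le\frac12$. On the boundary of this strip, $|\tanh(\pi u/2)|=1$. Seen from the real axis, the Poisson kernel of each boundary line is $\rho$. Hence
\[
2\int\log\big|\sinh\gamma(x-\lambda+\tfrac i2)\big|\,\rho(\lambda)\,d\lambda=\log|\sinh\gamma x|-\log\big|\tanh\tfrac{\pi x}2\big|.
\]
The logarithm under the integral is continuous and bounded below. The weak convergence~\eqref{eq:emp}, whose limit is $\rho\,d\lambda$, now gives
\[
\limsup_{L\to\infty}\frac1L\log\Phi(x)\le\log\big|\tanh\tfrac{\pi x}2\big|<0,
\]
which proves the claim.

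By~\eqref{eq:Phi}, every vague limit point $w_\infty$ of $w$ satisfies $k_1*w_\infty=1$. The tempered distribution $w_\infty-\frac\pi{\pi-\gamma}d\lambda$ is thus annihilated by convolution with $k_1$. As $k_1$ is a Schwartz function whose Fourier transform has no real zero, this distribution vanishes. So $w\to\frac\pi{\pi-\gamma}d\lambda$ vaguely. Finally, the function
\[
k_1\Big(\frac{i\pi}{2\gamma}-\lambda\Big)=-\frac{\gamma\sin\gamma}{\pi(\cosh2\gamma\lambda+\cos\gamma)}
\]
decays exponentially and has integral $-\gamma/\pi$. Using~\eqref{eq:Phi} once more, we obtain
\[
\Phi\Big(\frac{i\pi}{2\gamma}\Big)\longrightarrow1+\frac\gamma\pi\cdot\frac\pi{\pi-\gamma}=\frac\pi{\pi-\gamma}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minus}}

Write $K=K(\gamma,\frac12)$. For $\gamma>0$, Equation~\eqref{eq:exact} has been proved above. Together with Theorem~\ref{thm:plus} and Lemma~\ref{lem:prod}, it gives
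\[
\langle\CC_-,\Psi_m\rangle^2\longrightarrow K^{-1/2}\cdot2K=2\sqrt K.
\]
For $\gamma=0$, fix $L$ and continue the solution to small $\gamma>0$, as in the proof of Proposition~\ref{prop:ground}. Letting $\gamma\to0$ in~\eqref{eq:exact} shows that the two overlaps are equal, which is~\eqref{eq:exact} at $\gamma=0$. Since $K=\frac12$ in this case, Theorem~\ref{thm:plus} gives the limit $\sqrt2=2\sqrt K$.\qed

\section{The six-vertex model on Klein bottles}\label{sec:6v}

We now deduce Theorem~\ref{thm:6v}. Record the orientation of a horizontal edge by the spin $+1$ if it points to the right, and by $-1$ otherwise. The transfer matrix across a column of $L$ vertices is then the symmetric matrix $T$ obtained from Section~\ref{sub:setup} with $(\wa,\wb,\wc)=(1,1,c)$. For $\gamma>0$, it is a multiple of $T(0)$. An edge through a crosscap leaves the cylinder at one of its ends and enters it at the other, so the two corresponding spins are opposite. Therefore
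\begin{equation}\label{eq:Z}
Z(\mathbb K_{M,L})=\langle\CC_-,T^M\CC_-\rangle,\qquad Z(\mathbb T_{M,L})=\tr T^M.
\end{equation}

The matrix $T$ is non-negative and preserves each $V_N$, $0\le N\le L$. Its diagonal entries are positive, and so are the entries exchanging two adjacent opposite spins. So it is primitive on $V_N$, with a Perron--Frobenius eigenvalue $\Lambda_N$. By Theorem~\ref{thm:known}(i), and by continuity for $c=2$, the positive vector $\Psi_m$ is an eigenvector of $T$. Its eigenvalue is thus $\Lambda_m$.

We need to know that the balanced sector dominates strictly. The following proof adapts the Perron--Frobenius argument in a rotated basis that is used for spin chains in~\cite{AL}.

\begin{lemma}\label{lem:dom}
If $0<c\le2$ and $N\ne m$, then $\Lambda_N<\Lambda_m$.
\end{lemma}

\begin{proof}
The four edges at a vertex can be paired in three ways. Give weight $c/2$ to the two pairings that turn, and weight $1-c/2$ to the one that crosses. The weight of an oriented vertex is the total weight of the pairings that match incoming edges with outgoing ones. So $T$ is a non-negative combination of operators built from permutations of spins, from the vector $\omega=|{+}{-}\rangle+|{-}{+}\rangle$, and from its adjoint.

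Suppose that $c<2$. In the orthonormal basis $e_0=(|{+}\rangle+|{-}\rangle)/\sqrt2$, $e_1=i(|{+}\rangle-|{-}\rangle)/\sqrt2$, we have $\omega=e_0\otimes e_0+e_1\otimes e_1$. Hence $T$ has non-negative entries in the basis of words in $e_0$ and $e_1$. The words with an even number of letters $e_1$ span the space $V^{\mathrm{ev}}$ of vectors invariant under the spin reversal $\mathcal F$.

Choosing the same turning pairing at all vertices gives a cyclic shift. Changing the pairing at one vertex composes this shift with an adjacent transposition, or with $\omega\omega^*$ on two adjacent sites. These moves connect every even word to $e_0^{\otimes L}$, so $T$ is irreducible on $V^{\mathrm{ev}}$. Let $u$ be its Perron--Frobenius vector there. The vector $\CC_-\in V_m$ is a product of copies of $\omega$, so it is not orthogonal to $u$. The projection of $u$ onto $V_m$ is then a non-zero eigenvector in $V^{\mathrm{ev}}$ with the same eigenvalue, and hence $u\in V_m$. If $x\in V_N$ is an eigenvector for $\Lambda_N$, then $x+\mathcal Fx$ is a non-zero eigenvector in $V^{\mathrm{ev}}$ orthogonal to $u$. So $\Lambda_N$ is smaller than the eigenvalue of $u$, which is at most $\Lambda_m$.

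Suppose that $c=2$. By spin reversal, we may assume $N<m$. Now only turning pairings occur, so each strand joins two edges at adjacent heights. It follows that $T$ anticommutes with $S^+=\sum_j(-1)^j\sigma_j^+$. This is the raising operator of an $\mathfrak{sl}_2$-action, so $(S^+)^{m-N}$ is injective on $V_N$. It maps the Perron--Frobenius vector of $V_N$ to an eigenvector in $V_m$ with eigenvalue $\pm\Lambda_N$. This eigenvector is orthogonal to the non-negative vector $\omega^{\otimes m}$ formed on consecutive pairs of sites, since the adjoint of $S^+$ annihilates the latter. It is therefore not a multiple of $\Psi_m$, and primitivity gives $\Lambda_N<\Lambda_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:6v}]
By Lemma~\ref{lem:dom}, the eigenvalue $\Lambda_m$ of $T$ is simple, and all other eigenvalues have smaller modulus. By~\eqref{eq:Z}, the ratio $Z(\mathbb K_{M,L})/Z(\mathbb T_{M,L})$ tends to $\langle\CC_-,\Psi_m\rangle^2$ as $M\to\infty$. The result now follows from Theorem~\ref{thm:minus}.
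\end{proof}

\end{document}
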